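\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The extremal counterexamples to a conjecture of Woods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest covering radius of a well-rounded unimodular lattice in
$\R^d$ is determined, in terms of Hermite's constants, up to a factor
$1+O((\log d)/d)$. For large $d$, every lattice attaining it is the
orthogonal sum of a nearly densest lattice and a cubic lattice.
\end{abstract}

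\maketitle

For a lattice $L$, write $\lambda_1(L)$ for the least length of a
nonzero vector, and $r(L)$ for the \emph{covering radius}, the
greatest distance to $L$ from a point of its span. We say that $L$ is
\emph{unimodular} if it has covolume one, and \emph{well-rounded} if
it contains $\rank L$ independent vectors of length $\lambda_1(L)$.
Let $N_d$ be the maximum of $r$ on the compact set of well-rounded
unimodular lattices in $\R^d$, and let $\gamma_d$ be \emph{Hermite's
constant}, the maximum of $\lambda_1^2$ on all unimodular lattices in
$\R^d$. Woods \cite{Woods} conjectured that $N_d=\sqrt d/2$, which by
a theorem of McMullen \cite{McM} would imply Minkowski's conjecture on
products of linear forms. The equality holds for $d\le 10$ (see
Kathuria and Raka \cite{KR} and the references there). Regev, Shapira
and Weiss \cite{RSW} disproved it for $d\ge30$, and Chen and Xu
\cite{CX} for $d\ge24$. Using lattices
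$\alpha_1\Lambda_1\oplus\alpha_2\Z^m$ with $\Lambda_1$ a densest
lattice, it was also shown in \cite{RSW} that $N_d>cd/\sqrt{\log d}$.

We show that this construction, with the best choice of $m$, misses
$N_d$ by at most an additive $O(\sqrt{\log d})$, and that the extremal
lattices themselves split in the same way. Put
$$
W_d(\theta)=\max_{0\le m<d}\,(m+\theta)\,\gamma_{d-m}^{\,1-m/d},
$$
where $m$ runs over integers. All implied constants are absolute.

\begin{thm*}
The following hold for all sufficiently large $d$.
\begin{enumerate}[\rm(i)]
\item $W_d(1)\le 4N_d^2\le W_d(13)$. In particular,
$$N_d=\tfrac12\sqrt{W_d(0)}+\Theta\big(\sqrt{\log d}\,\big).$$
\item Every well-rounded unimodular lattice in $\R^d$ of covering
radius $N_d$ is isometric to an orthogonal sum
$\alpha_1\Lambda_1\oplus\alpha_2\Z^m$, where $m=\Theta(d/\log d)$ and
$\Lambda_1$ is a well-rounded unimodular lattice with
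$$
\lambda_1(\Lambda_1)^2\ge\gamma_{d-m}-O(\log d),\qquad
r(\Lambda_1)=O(\lambda_1(\Lambda_1)).
$$
\item We have
$$N_d\le(1+o(1))\sqrt{\frac{d\,\gamma_d}{4e\log d}},$$
with asymptotic equality as $d\to\infty$ outside a set of density
zero. The sequences $4eN_d^2(\log d)/d^2$ and $\gamma_d/d$ have the
same lower limit and the same upper limit.
\end{enumerate}
\end{thm*}

The lower bound in (i) is the construction of \cite{RSW}. For the
rest, we cut a lattice into a dense sublattice and a sparse quotient,
and prove a stability estimate for each. The cut is a step of the
canonical filtration, which Regev and Stephens-Davidowitz \cite{RS}
also use to bound covering radii. Besides classical facts, we rely on
three results.
\begin{enumerate}[(A)]
\item \emph{The reverse Minkowski theorem} \cite{RS}. If $L$ has rank
$n$ and all its sublattices, of every rank, have covolume at least
one, then $\sum_{w\in L}e^{-\pi t^2|w|^2}\le3/2$ for
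$t=10(\log n+2)$.
\item \emph{The inequality of Autissier \cite{Aut} and Magazinov
\cite{Mag}.} If $L\subset\R^n$ has rank $n$ and $\mu$ is the Haar
probability measure on $\R^n/L$, then
$r(L)^2\le3\int\dist(x,L)^2\,d\mu$.
\item \emph{Gaussian concentration} \cite{Mau}. If $\nu$ is the
standard Gaussian measure on $\R^n$ and $A$ is closed, then
$\int e^{\dist(x,A)^2/4}\,d\nu\le1/\nu(A)$.
\end{enumerate}

Covolumes and duals are taken in the span of the lattice. As in
\cite{RSW} we put $C(L)=4r(L)^2$, and we also put
$\ell(L)=-2\log\covol(L)$. Both vanish for $L=\{0\}$. If $M\subset L$
is a primitive sublattice, $L/M$ denotes the projection of $L$ to
$M^\perp$. Then
\begin{equation}\label{eq:add}
\ell(L)=\ell(M)+\ell(L/M),\qquad C(L)\le C(M)+C(L/M).
\end{equation}
The inequality comes from approximating a point first in $L/M$ and
then in the chosen coset of $M$, and it is an equality if $M$ is an
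orthogonal summand. Let $\ell_n=n\log\gamma_n$ and $\ell_0=0$, so that
$\ell_n$ is the largest value of $\ell$ on lattices of rank $n$ with
$\lambda_1\ge1$. Taking orthogonal sums gives
$\ell_{n+k}\ge\ell_n+\ell_k$. We also recall that
$cn\le\gamma_n\le n$ for some $c>0$, and that densest lattices are
well-rounded (see \cite{GL}).

The first lemma says that a lattice spanned by vectors of length at
most one, whose covering radius is nearly that of $\Z^k$, resembles
$\Z^k$ in all but a few directions.

\begin{lem}\label{lem:top}
Let $T$ be a lattice of rank $k$, let $v_1,\dots,v_k\in T$ be
independent vectors of length at most one, and let $w_1,\dots,w_k$ be
the dual basis. Put $\delta=k-C(T)$,
$$
J=\{j: w_j\in T^*,\ |w_j|^2<4/3\},\qquad
S=T\cap\operatorname{span}\{v_j:j\notin J\}.
$$
Then $\delta\ge0$, $\ \rank S=k-|J|\le150\,\delta$, and
$\ell(T/S)\le\frac43\delta$.
\end{lem}

\begin{proof}
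Order the vectors so that the indices in $J$ come last. Let
$f_1,\dots,f_k$ be their Gram--Schmidt orthonormalization, let
$a_j=\ip{v_j}{f_j}\in(0,1]$, and let $T_0=\sum\Z v_j$. By
\eqref{eq:add} we have $C(T)\le C(T_0)\le\sum a_j^2$, so
\begin{equation}\label{eq:gs}
0\le\sum_j(1-a_j^2)\le\delta .
\end{equation}
As $w_j$ is orthogonal to $v_1,\dots,v_{j-1}$, we have
$1=a_j\ip{w_j}{f_j}\le a_j|w_j|$, and so $a_j^2>3/4$ for $j\in J$.
Since $w_j\in T^*$ for $j\in J$, the projections of the corresponding
$v_j$ form a basis of $T/S$. Hence
$$
\ell(T/S)=\sum_{j\in J}\log a_j^{-2}
\le\sum_{j\in J}\frac{1-a_j^2}{a_j^2}\le\frac43\delta .
$$

To bound $k-|J|$, we take a point $h$ with $\dist(h,T)=r(T)$, perturb
it at random, and round it. Let $y$ be uniform on a set of
representatives for the cosets of $T_0$ in $T$, let $g=\sum g_jf_j$ be
an independent standard Gaussian vector, and set
$$
\xi=\sum_j g_j(f_j-v_j),\qquad x=h+y+\xi=\sum_j x_jv_j .
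$$
Since $|f_j-v_j|^2\le2(1-a_j)\le2(1-a_j^2)$, \eqref{eq:gs} gives
$\E|\xi|^2\le2\delta$. Given $y$ and $g$, round the $x_j$
independently to integers $z_j$, going up with probability equal to
the fractional part $\{x_j\}$ and down otherwise, and let
$z=\sum z_jv_j$. Conditionally, the $z_j-x_j$ are independent with
mean zero and variance $\{x_j\}(1-\{x_j\})$. Moreover $z-y\in T$ and
$z-y-h=\xi+(z-x)$. Therefore
$$
k-\delta=C(T)\le4\,\E|\xi+(z-x)|^2
\le8\delta+\sum_j\E\,4\{x_j\}(1-\{x_j\}).
$$
For $0\le u\le1$ we have $|\cos\pi u|\le\pi|u-\frac12|$, that is,
$4u(1-u)\le1-\frac2{\pi^2}(1+\cos2\pi u)$. It follows that
\begin{equation}\label{eq:cos}
\sum_j\big(1+\E\cos2\pi x_j\big)\le\frac{9\pi^2}2\,\delta .
\end{equation}
Now $x_j=\ip{w_j}{h}+\ip{w_j}{y}+\ip{w_j-f_j}{g}$, and so
$$
|\E\cos2\pi x_j|\le\big|\E\,e^{2\pi i\ip{w_j}{y}}\big|\;
e^{-2\pi^2|w_j-f_j|^2}.
$$
If $w_j\notin T^*$, the first factor is zero, being the average of a
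nontrivial character. If $|w_j|^2\ge4/3$, then $|w_j-f_j|>0.15$ and
the second factor is less than $2/3$. Thus the terms of \eqref{eq:cos}
with $j\notin J$ are at least $1/3$. The others are nonnegative, so
$k-|J|\le\frac{27}2\pi^2\delta\le150\,\delta$.
\end{proof}

The second lemma bounds the covering radius of a lattice by the amount
by which it fails to be densest. Its first step is a variant of
Rogers's argument \cite{Rog} that a densest lattice has covering
radius $O(\lambda_1)$.

\begin{lem}\label{lem:bottom}
Let $B\subset\R^n$ be a lattice of rank $n$ with $\lambda_1(B)\ge1$,
and put $\Delta=\ell_n-\ell(B)\ge0$. If $0<s\le1/200$ and
$\sum_{w\in B^*}e^{-\pi s^2|w|^2}\le3/2$, then
$$C(B)\le13+640\,s^2\Delta .$$
\end{lem}

\begin{proof}
Among the lattices $B'\supset B$ in $\R^n$ with $\lambda_1(B')\ge1$,
choose one for which $q=[B':B]$ is largest. Since
$\ell(B')=\ell(B)+2\log q$, we have $2\log q\le\Delta$. Let $p=101$
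and $r=r(B)$. Each subgroup of order $p$ of the group
$(p^{-1}B')/B'\cong(\Z/p\Z)^n$ contains a nonzero class with a
representative of length less than one, for otherwise its preimage
would contradict the choice of $B'$. These subgroups partition the
nonzero classes, so at least a proportion $1/p$ of all classes have
such a representative. The Voronoi cells of $p^{-1}B'$ have
circumradius at most $r/p$. Hence the points within distance $1+r/p$
of $B'$ form a set of density at least $1/p$. This set is a union of
$q$ translates of
$$A=\{x\in\R^n:\dist(x,B)\le1+r/p\},$$
and therefore $\mu(A)\ge1/(pq)$, where $\mu$ is the Haar probability
measure on $\R^n/B$.

Let $\nu_s$ be the Gaussian measure with density
$s^{-n}e^{-\pi|x|^2/s^2}$. By Poisson summation, the density with
respect to $\mu$ of its image in $\R^n/B$ is
$$\sum_{w\in B^*}e^{-\pi s^2|w|^2}\cos2\pi\ip wx\ge\frac12 .$$
In particular $\nu_s(A)\ge1/(2pq)$. The coordinates have variance
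$s^2/(2\pi)$ under $\nu_s$, so (C) and Jensen's inequality give
$$
\int\dist(x,A)^2d\mu\le2\int\dist(x,A)^2d\nu_s
\le\frac{4s^2}\pi\log(2pq)\le s^2(\Delta+11).
$$
Write $u=s\sqrt{\Delta+11}$. Since $\dist(x,B)\le1+r/p+\dist(x,A)$,
(B) yields $r/\sqrt3\le1+r/p+u$. Consequently
$$
C(B)=4r^2\le12.5\,(1+u)^2\le12.5\,(1.02+51u^2)
\le12.75+640\,s^2(\Delta+11),
$$
and $640\cdot11\,s^2<1/4$.
\end{proof}

\begin{proof}[Proof of the Theorem]
We normalize the shortest length instead of the covolume. Thus
$4N_d^2$ is the maximum of
$$\Phi(\Lambda)=C(\Lambda)\,e^{\ell(\Lambda)/d}$$
over well-rounded lattices $\Lambda$ of rank $d$ with
$\lambda_1(\Lambda)=1$. If $L$ is a densest lattice of rank $d-m$ with
$\lambda_1(L)=1$, then $L\oplus\Z^m$ is such a lattice, and
$C(L)\ge1$. This proves $4N_d^2\ge W_d(1)$. Let
$n(d)=d-\lfloor d/\log d\rfloor$. For $m=d-n(d)$ we have
$\gamma_{d-m}^{m/d}\le d^{1/\log d}=e$, so
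\begin{equation}\label{eq:lower}
4N_d^2\ge W_d(1)\ge\frac{d\,\gamma_{n(d)}}{e\log d}
=\Omega\Big(\frac{d^2}{\log d}\Big).
\end{equation}

From now on $d$ is large and $\Lambda$ is any maximizer of $\Phi$. Let
$\sigma=4\log\log d$, and choose a sublattice $B\subset\Lambda$,
possibly zero, which maximizes $\ell(B)-\sigma\rank B$. It exists
because only finitely many sublattices have covolume at most one, and
it is primitive. Put
$$
T=\Lambda/B,\quad k=\rank T,\quad \delta=k-C(T),\quad
\Delta=\ell_{d-k}-\ell(B).
$$
Comparing $B$ with larger and with smaller sublattices, we find that
\begin{equation}\label{eq:cut}
\ell(S)\le\sigma\rank S,\qquad \ell(B/M)\ge\sigma\rank(B/M)
\end{equation}
for all primitive $S\subset T$ and $M\subset B$.

The primitive sublattices of $B^*$ are the lattices $(B/M)^*$. By
\eqref{eq:cut}, we can therefore apply (A) to $e^{-\sigma/2}B^*$, and
so the hypothesis of Lemma~\ref{lem:bottom} holds with
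$s=10(\log d+2)/\log^2d$. (If $B=\{0\}$, its conclusion is trivial.)
With \eqref{eq:add}, this gives
\begin{equation}\label{eq:C}
C(\Lambda)\le k+13-\delta+\varepsilon\Delta,\qquad
\text{where }\varepsilon=640s^2=O(1/\log^2d).
\end{equation}
Since $\Lambda$ is well-rounded, it contains unit vectors
$u_1,\dots,u_k$ whose projections $v_1,\dots,v_k\in T$ are
independent. Let $w_j$, $J$ and $S$ be as in Lemma~\ref{lem:top}. By
that lemma and \eqref{eq:cut} we have
$\ell(T)=\ell(S)+\ell(T/S)\le152\,\sigma\delta$, and \eqref{eq:cut}
also gives $\ell(T)\le\sigma k$. Hence
\begin{equation}\label{eq:ell}
\ell(\Lambda)\le\ell_{d-k}-\Delta+\sigma\min(k,\,152\,\delta).
\end{equation}

We first use the term $k$ of this minimum to find the size of $k$.
Write $k=\kappa d/\log d$. As $\ell_{d-k}\le(d-k)\log d$,
$\ \sigma\le\frac12\log d$ and $\Delta e^{-\Delta/d}\le d$, we get from
\eqref{eq:C} and \eqref{eq:ell} that
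$$
\Phi(\Lambda)\le(k+13+\varepsilon d)\,d^{\,1-k/(2d)}
=(\kappa+o(1))\,e^{-\kappa/2}\,\frac{d^2}{\log d}.
$$
In view of \eqref{eq:lower}, this forces $\kappa=\Theta(1)$. In
particular $k<d$, $\ \varepsilon d=o(k)$ and $\sigma k=o(d)$. Using
now the other term of the minimum, and $1+t\le e^t$, we obtain
\begin{equation}\label{eq:main}
\begin{split}
\Phi(\Lambda)&\le(k+13)\,e^{\ell_{d-k}/d}
\exp\Big(\frac{\varepsilon\Delta-\delta}{k+13}
+\frac{152\,\sigma\delta-\Delta}{d}\Big)\\
&\le(k+13)\,e^{\ell_{d-k}/d}
\exp\Big(-\frac{\Delta}{2d}-\frac{\delta}{2(k+13)}\Big).
\end{split}
\end{equation}
Since $\Delta,\delta\ge0$, this shows that $4N_d^2\le W_d(13)$.

For $0\le\theta\le13$, the $m$-th term in the definition of
$W_d(\theta)$ is at most $(m+13)d^{1-m/d}$, while the term with
$m=d-n(d)$ is $\Omega(d^2/\log d)$. So $W_d(\theta)=\Theta(d^2/\log
d)$, and the maximum is attained only for $m=\Theta(d/\log d)$. It
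follows that $W_d(1)-W_d(0)=\Omega(d)$ and $W_d(13)-W_d(0)=O(d)$. Thus
$4N_d^2=W_d(0)+\Theta(d)$, and taking square roots completes the proof
of (i).

We turn to (ii). Comparing \eqref{eq:main} with
$\Phi(\Lambda)\ge W_d(1)\ge(k+1)e^{\ell_{d-k}/d}$ gives
$$\frac{\Delta}{2d}+\frac{\delta}{2(k+13)}\le\frac{12}{k+1}.$$
Hence $\delta=O(1)$ and $\Delta=O(\log d)$. By Lemma~\ref{lem:top} and
\eqref{eq:C},
\begin{equation}\label{eq:J}
|J|=k-O(1),\qquad C(\Lambda)\le k+14 .
\end{equation}

We claim that $w_j=u_j$ for each $j\in J$. We have
$w_j\in T^*\subset\Lambda^*$ and $\ip{w_j}{u_j}=1$, and
$a=|w_j|^{-2}$ lies in $(3/4,1]$. Any unit vector $u\in\Lambda$ has
$\ip{w_j}{u}\in\{0,\pm1\}$. If $\ip{w_j}{u}=1$, then
\begin{equation}\label{eq:foot}
|u-aw_j|^2=1-a<1/4 .
\end{equation}
The same holds for $u_j$, so $|u-u_j|<1$, which means that $u=u_j$.
Thus all shortest vectors of $\Lambda$ other than $\pm u_j$ lie in
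$\Lambda'=\Lambda\cap w_j^\perp$. It follows that $\Lambda'$ is
well-rounded with $\lambda_1(\Lambda')=1$, and so is
$\Lambda'\oplus\Z$. As $\Lambda/\Lambda'$ is isometric to
$\sqrt a\,\Z$, \eqref{eq:add} gives
$$
\log\frac{\Phi(\Lambda'\oplus\Z)}{\Phi(\Lambda)}
\ge\log\Big(1+\frac{1-a}{C(\Lambda)}\Big)+\frac{\log a}d
\ge(1-a)\Big(\frac1{C(\Lambda)+1}-\frac4{3d}\Big).
$$
The last factor is positive by \eqref{eq:J}, and $\Lambda$ is a
maximizer. Therefore $a=1$, and the claim follows from
\eqref{eq:foot}.

The $w_j$ are dual to the $u_j$, so the claim shows that the $u_j$
with $j\in J$ are orthonormal vectors in $\Lambda\cap\Lambda^*$. Hence
they generate an orthogonal summand: $\Lambda\cong L\oplus\Z^m$ with
$m=|J|=\Theta(d/\log d)$. Each shortest vector of an orthogonal sum
lies in one of the summands, so $L$ is well-rounded with
$\lambda_1(L)=1$. By \eqref{eq:J}, $C(L)=C(\Lambda)-m=O(1)$. From
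$$
(m+C(L))\,e^{\ell(L)/d}=\Phi(\Lambda)\ge(m+1)\,e^{\ell_{d-m}/d}
$$
we get $\ell_{d-m}-\ell(L)=O(d/m)=O(\log d)$. The unimodular multiple
$\Lambda_1$ of $L$ thus has
$\lambda_1(\Lambda_1)^2=e^{\ell(L)/(d-m)}\ge\gamma_{d-m}-O(\log d)$,
and (ii) is proved.

For (iii), note that $\ell_{d-k}\le\ell_d-\ell_k$, and that
$\ell_k/d=\kappa+o(1)$ because $\log\gamma_k=\log d-O(\log\log d)$. So
\eqref{eq:main} gives
$$
4N_d^2\le(1+o(1))\,\kappa e^{-\kappa}\,\frac{d\,\gamma_d}{\log d}
\le(1+o(1))\,\frac{d\,\gamma_d}{e\log d}.
$$
Put $F(d)=4eN_d^2(\log d)/d^2$ and $G(d)=\gamma_d/d\in[c,1]$. Together
with \eqref{eq:lower}, we have shown that
\begin{equation}\label{eq:FG}
G(n(d))-o(1)\le F(d)\le G(d)+o(1).
\end{equation}
For $d\ge3$ the sequence $n(d)$ increases by steps of $0$ or $1$, so
it takes every large integer value. Hence $F$ and $G$ have the same
lower and upper limits. For the same reason, and since $n(X)\sim X$,
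$$
\sum_{3\le d\le X}G(n(d))\ge\sum_{3\le d\le X}G(d)-o(X).
$$
By \eqref{eq:FG}, we conclude that
$\sum_{3\le d\le X}(G(d)-F(d))\le o(X)$, while $G(d)-F(d)\ge-o(1)$.
Therefore $\sum_{3\le d\le X}|G(d)-F(d)|=o(X)$, and $F(d)/G(d)\to1$
outside a set of density zero.
\end{proof}

\begin{remark*}
The bounds of Minkowski--Hlawka and Kabatiansky--Levenshtein give
$1-o(1)\le2\pi e\,\gamma_d/d\le1.744+o(1)$ (see
\cite[Chapter 1]{CS}). So by (iii),
$$0.073<\frac{N_d\sqrt{\log d}}{d}<0.097$$
for all large $d$. This ratio converges if and only if $\gamma_d/d$
does, and finding its limit is equivalent to finding the exponential
rate of the best lattice packing density. By \eqref{eq:FG}, the
exceptional set in (iii) could be dropped if $\gamma_{n(d)}\sim
\gamma_d$, but we do not know how to prove this.

Our argument needs $d$ to be large, and does not decide the smallest
dimension in which Woods's conjecture fails. The range of \cite{CX}
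can be recovered from the root lattices $D_n$, for which
$\Phi(2^{-1/2}D_n\oplus\Z^{d-n})=(d-n/2)\,2^{(n-2)/d}$ when $n\ge4$.
For $n=14$ this exceeds $d$ as soon as $d\ge24$, whereas $n=13$ and
$d=23$ give $22.98\ldots$. We have not found a counterexample in
dimension $23$.
\end{remark*}

\end{document}
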